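\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rk}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\KK{{\mathbb K}}
\newcommand\E{\mathcal{E}}
\newcommand\p{\partial}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\oo{\omega}
\newcommand\ot{\otimes}
\newcommand\vp{\varphi}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Linear systems with separated characteristics]{Laplace transformation of linear systems\\ with separated characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruglikov proved that a generic linear scalar system on the plane with one simple characteristic is integrable in closed form and quadratures. We extend this to any number of variables, unknowns and characteristics, provided the characteristics are simple, linear and meet in codimension at least two. One quadrature per characteristic suffices, and genericity is replaced by a necessary and sufficient condition. We then determine all characteristic cycles that force integrability in closed form.
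\end{abstract}

\maketitle

\section*{Introduction}

Let $\E$ be a system of linear homogeneous PDEs for $u=(u^1,\dots,u^m)$ in a domain $\Omega\subset\C^n$. Its coefficients lie in a field $K$ of meromorphic functions that contains the coordinates and is closed under differentiation. We work locally near generic points and shrink $\Omega$ when needed.

We regard the characteristic variety $\Char(\E)$ as a cone in the cotangent space at the generic point, without projectivizing it. Its irreducible components over the algebraic closure of $K$ are the \emph{characteristics}. A characteristic is \emph{simple} if it has multiplicity one, and \emph{linear} if it is a vector subspace. A linear characteristic is an integrable Pfaffian system \cite{G}, so it is spanned by the differentials of $d$ independent functions $y=(y_1,\dots,y_d)$. It is \emph{straightened} if such functions are given in $K$.

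Systems on the plane with a single simple characteristic line, the systems of class $\oo=1$, were reduced to ODEs by S.~Lie \cite{Li}. B.~Kruglikov \cite[Theorem 1]{K1} proved more for linear scalar systems of this class with straightened characteristic. A generic one is integrable in closed form and quadratures, and the others reduce to finite type. He also pointed out that this fails on the plane for $\oo\ge2$.

In this paper we find the range of validity of his theorem in all dimensions. It turns out to depend on how the characteristics intersect, and their number can be arbitrary.

\subsection{Main results}

A \emph{closed form} is a finite sum
\begin{equation}\label{CF}
u=\sum_j A_j[f_j(y^j)],
\end{equation}
where $y^j$ is a collection of $d_j$ independent functions, $0\le d_j\le n$, and $A_j$ is a column of linear differential operators with meromorphic coefficients. It \emph{describes} a class of solutions if, at every point outside a proper analytic subset, arbitrary holomorphic germs $f_j$ produce exactly the germs of that class. The system is \emph{integrable in closed form} if on some subdomain a formula (\ref{CF}) describes all its solutions.

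Let $D=K[\p_1,\dots,\p_n]$, and let $M$ be the left $D$-module of linear differential expressions in $u$ modulo $\E$. Every $w\in M$ satisfies a scalar system of its own, with the module $Dw$. We call $w$ an \emph{integral} if $\Char(Dw)$ contains no characteristic of $\E$, and we call $\E$ \emph{singular} if it has a non-zero integral. In the setting of \cite{K1} an integral is an expression that obeys a system of finite type. Such expressions account for the arbitrary constants in the singular cases of that paper.

Two subspaces $V,W$ are \emph{separated} if
$$
\dim(V\cap W)\le\min(\dim V,\dim W)-2 .
$$

\begin{theorem}\label{T1}
Let the characteristics $V_j=\langle dy^j\rangle$, $j=1,\dots,\oo$, of a linear system $\E$ be simple, linear, straightened and pairwise separated. Then there are columns of differential operators $A_j$, and $1$-forms $\alpha_j$ closed along the leaves $y^j=\mathrm{const}$, all with coefficients in $K$, such that
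\begin{equation}\label{CFQ}
u=\sum_{j=1}^{\oo}A_j\Bigl[e^{\int\alpha_j}f_j(y^j)\Bigr]
\end{equation}
describes the solutions on which all integrals vanish. This is the general solution if and only if $\E$ is non-singular.

If $\E$ is singular, its integration reduces, by $\oo$ further quadratures, to two linear systems whose characteristic varieties lie in $\Char(\E)$ and contain none of the $V_j$.
\end{theorem}

Two lines are never separated. So for characteristic lines on the plane the hypothesis means $\oo=1$, and we recover the theorem of \cite{K1}. In higher dimensions the case $\oo=1$ allows an arbitrary function of any number of variables. Moreover, for $2\le d\le n-2$ subspaces of dimension $d$ in general position are separated, and the theorem applies to every $\oo$.

To state the converse, and to include singular systems, we also record the characteristics of submodules. Let $M_d$ be the largest submodule of $M$ whose characteristic variety has dimension $\le d$. The \emph{characteristic cycle} $Z(M)$ of $\E$ is the sum, over all $d$, of the $d$-dimensional components of $\Char(M_d)$ with their multiplicities. Its maximal terms are the characteristics (\S\ref{S31}), and the other terms are embedded in them.

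\begin{theorem}\label{T2}
Let $Z=\sum m_iV_i$, with distinct $V_i$ and $m_i>0$, be the characteristic cycle of some linear system. All linear systems with the cycle $Z$ are integrable in closed form if and only if
\begin{itemize}
\item[(a)] every $V_i$ is linear;
\item[(b)] $m_i=1$ whenever $0<\dim V_i<n$;
\item[(c)] for any two distinct terms of positive dimension, either they are separated or one is a line contained in the other.
\end{itemize}
\end{theorem}

Here the systems may have any number of unknowns and any meromorphic coefficients on subdomains of $\Omega$. No genericity is assumed.

\begin{cor}\label{C3}
Suppose the characteristics of $\E$ have dimensions strictly between $0$ and $n$. If one of them is multiple or non-linear, or two of them are not separated, then some non-singular system with the same characteristics and multiplicities is not integrable in closed form.
\end{cor}

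\subsection{Background and outline}

Lie's theorem for one function of one variable was proved in any dimension in \cite{K2}. Laplace's method was extended to hyperbolic systems on the plane by Tsarev \cite{T1}, to systems of conjugate nets by Kamran and Tenenblat \cite{KT}, and to second order equations in three variables by Dini and Tsarev \cite{T2}. In those settings termination of the sequence of transformations is a special property of the coefficients. In ours it is forced by the characteristics.

We use the language of filtered modules. Our Laplace transformation is an elementary modification in the sense of Langton \cite{La}. The proof that the sequence terminates adapts known arguments: Langton's, and that of the Gabber--Kashiwara equidimensionality theorem (see \cite[Appendix IV]{B}). The principle that components meeting in codimension two can be split apart appears in Hartshorne's connectedness theorem \cite{H} and in Vogan's theorem on associated varieties \cite[Theorem 4.6]{V}.

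The closest result we know to the normal form of \S\ref{S23} is due to D'Agnolo and Schapira \cite{DS}. They classified, by line bundles, modules that are simple everywhere on the projective cotangent bundle or on the wave cone. We need simplicity only at the generic point of a characteristic. When the characteristics have equal dimensions, the solutions on which the integrals vanish correspond to the strong identity component of Cassidy and Singer \cite{CS}.

Section \ref{S1} translates closed forms into algebra and gives examples. In Section \ref{S2} we define the Laplace transformation and prove Theorem \ref{T1}. Section \ref{S3} contains the proofs of Theorem \ref{T2} and Corollary \ref{C3}, and Section \ref{S4} some final comments. The appendices state the standard facts that we use.

\section{Linear systems and closed forms}\label{S1}

\subsection{The model modules}

Let $V=\langle dy_1,\dots,dy_d\rangle$ be straightened, and complete $y$ to coordinates $(x,y)$ from $K$. The system $f_{x_1}=\dots=f_{x_{n-d}}=0$ has the module
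$$
N_V=D\Big/\sum_i D\,\p_{x_i},
$$
which depends only on $V$. We identify it with $B=K[\p_y]$. Then $B$ acts by left multiplication, and $\p_{x_i}$ acts by differentiating the coefficients. Every non-zero submodule of $N_V$ has the characteristic variety $V$ with multiplicity one, so its cycle is $V$. When we enlarge $K$, we extend scalars in all modules and keep the notation.

The operators $A_j$ in (\ref{CF}) define a homomorphism $\Psi:D^m\to\bigoplus N_{V_j}$, where $V_j=\langle dy^j\rangle$. It sends a row $L$ to the classes of $LA_j$.

\begin{lem}\label{L4}
Formula (\ref{CF}) describes the solutions of the system $\{Lu=0:L\in\ker\Psi\}$. It describes all solutions of $\E$ if and only if $\Psi$ induces an embedding $M\hookrightarrow\bigoplus N_{V_j}$.
\end{lem}

\begin{proof}
Consider $\sum A_jf_j=u$, $\p_{x^j_i}f_j=0$ as an inhomogeneous system for the $f_j$. Its compatibility conditions are $Lu=0$ for $L\in\ker\Psi$, so the first claim follows from (R1) of Appendix \ref{SB}. By (R2), two systems have the same germs of solutions if and only if their equations generate the same submodule of $D^m$. This gives the second claim.
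\end{proof}

Thus $\E$ is integrable in closed form exactly when $M$ embeds into a finite sum of model modules, over some field of meromorphic functions on a subdomain. This property passes to submodules.

\subsection{Examples}\mbox{}\par

\underline{Example 1.} The system $u_x=v_x=0$, $u_{y_2}=v_{y_1}$ on $\C^3$ has one simple characteristic, of dimension $2$. Its general solution is $u=f_{y_1}$, $v=f_{y_2}$ with $f=f(y_1,y_2)$. Unlike the generic case of \cite{K1}, this formula has no differential inverse. For this reason we look for embeddings of modules and do not require isomorphisms.

\medskip

\underline{Example 2.} On $\C^4$ put $X_i=\p_{x_i}-\epsilon y_i$ with a constant $\epsilon$, and consider
$$
X_1u_{y_2}=X_2u_{y_1}=0,\qquad X_1u_{y_1}=X_2u_{y_2}.
$$
The characteristics $\langle dx_1,dx_2\rangle$ and $\langle dy_1,dy_2\rangle$ are simple and separated. Cross-differentiation shows that $w=X_1u_{y_1}$ satisfies $X_iw=0$ and $(w-\epsilon u)_{y_i}=0$. For $\epsilon\ne0$ the general solution is therefore
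$$
u=f(x_1,x_2)+e^{\epsilon(x_1y_1+x_2y_2)}g(y_1,y_2).
$$
For $\epsilon=0$ the expression $w$ is an integral, and the general solution is $u=f(x)+g(y)+c\,(x_1y_1+x_2y_2)$. The cycle acquires the embedded term $\{0\}$.

\section{Laplace transformations in several variables}\label{S2}

\subsection{Generalized Laplace transformations}

Let $F$ be a good filtration of a finitely generated module $M$ (Appendix \ref{SA}). It amounts to a choice of unknowns with weights. The symbol module $\gr M$ is a module over $S=\gr D=K[\xi_1,\dots,\xi_n]$.

Let $V$ be a union of irreducible components of $\Char(M)$ over $K$, all of the same dimension $d$, with the prime ideals $\pp_1,\dots,\pp_s$. Put
$$
T=\ker\Bigl(\gr M\to\bigoplus_i(\gr M)_{\pp_i}\Bigr),\qquad G=\gr M/T .
$$
These modules are graded. The support of $T$ contains no $\pp_i$, and the associated primes of $G$ are exactly the $\pp_i$.

\begin{dfn}
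The \emph{Laplace transform} of $F$ along $V$ is the filtration
$$
F'_k=\{w\in F_{k+1}:\ w\bmod F_k\in T\}.
$$
\end{dfn}

So we lower the weight of every expression whose symbol vanishes at the generic points of $V$. We have $F_k\subset F'_k\subset F_{k+1}$. Since $T$ is an $S$-submodule, $D_iF'_k\subset F'_{k+i}$. The inclusions $F'_{k-1}\subset F_k\subset F'_k$ give an exact sequence of $S$-modules
$$
0\to G\to\gr'M\to T\to0,
$$
where the last map shifts the degree by one. In particular, $F'$ is good.

Let $T',G'$ be the modules attached to $F'$. Then $G\cap T'=0$, because $G$ embeds into $\bigoplus G_{\pp_i}$. We get injections $G\to G'$ and $T'\to T$, both with the cokernel $\gr'M/(G+T')$. Iteration gives filtrations $F^j$, with $F^0=F$, and two chains
\begin{equation}\label{chains}
G^0\subset G^1\subset\cdots,\qquad T^0\supset T^1\supset\cdots,\qquad G^{j+1}/G^j\simeq T^j/T^{j+1}.
\end{equation}
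The inclusions in the first chain preserve the degree. We say that the Laplace sequence along $V$ \emph{terminates} if this chain stabilizes, and we then denote its limit by $G^\infty$.

\begin{rk}
Take $u_{xy}+au_x+bu_y+cu=0$ with $F_k=D_ku$ and $V=\langle dy\rangle$, and put $v=u_x+bu$. Then $F^1_k=D_ku+D_kv$ and $F^2_k=D_ku+D_{k+1}v$. If the Laplace invariant $b_y+ab-c$ is non-zero, then $u\in D_1v$ and $F^2_k=D_{k+1}v$. Thus two of our steps make one classical transformation. For a scalar system of class $\oo=1$ on the plane, $\dim_KT^0$ is the complexity $\varkappa$ of \cite{K1}.
\end{rk}

\subsection{Termination of the sequence}

Let $J_V$ be the largest submodule of $M$ whose characteristic variety contains no component of $V$, and put $M_V=M/J_V$.

\begin{prop}\label{P5}
{\rm(i)} If the sequence along $V$ terminates, then $M_V$ has a good filtration with $\gr M_V=G^\infty$.

{\rm(ii)} The sequence terminates if $\dim(V\cap W)\le d-2$ for every component $W\not\subset V$ of $\Char(M)$.
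\end{prop}

\begin{proof}
(i) Put $F^\infty_k=\bigcup_jF^j_k$. The natural map $\gr^jM\to\gr^{j+1}M$ is the composition $\gr^jM\to G^j\hookrightarrow\gr^{j+1}M$. Hence
$$
\gr^\infty M=\varinjlim\gr^jM=\varinjlim G^j=G^\infty .
$$
This module is finitely generated, so it vanishes in low degrees. Thus $F^\infty_k$ is one and the same subspace $J'$ for all $k\ll0$. It is a submodule, since $\p_iF^\infty_{k-1}\subset F^\infty_k$. The quotient $M/J'$ has a good filtration with the symbol module $G^\infty$.

By (\ref{chains}), $G^\infty_{\pp_i}=(\gr M)_{\pp_i}$. Additivity of multiplicities gives $J'\subset J_V$. The symbol module of $J_V/J'$ is a submodule of $G^\infty$ with no $\pp_i$ in its support, so it is zero. Therefore $J'=J_V$.

(ii) By (\ref{chains}), the quotients $G^{j+1}/G^j$ are supported on $V\cap\operatorname{supp}T^0$. This set has dimension at most $d-1$, so it contains finitely many primes of dimension $d-1$. Let $\qq$ be one of them.

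By the hypothesis, $\qq$ lies on no component $W\not\subset V$. So any prime in $\Char(M)$ that is strictly contained in $\qq$ lies on $V$, and by dimension it is one of the $\pp_i$. As the $\pp_i$ are not in $\operatorname{supp}T^0$, the module $T^0_\qq$ has finite length. Hence the decreasing chain $T^j_\qq$ stabilizes. It follows that there is $r$ such that $G^j/G^r$ has support of dimension at most $d-2$ for all $j\ge r$. For $d\le1$ this means $G^j=G^r$.

By Noether normalization, $V$ is finite over a polynomial subring $R\subset S$ in $d$ variables. Each $G^j$ is a finitely generated $R$-module. It is torsion-free because $\pp_i\cap R=0$. The module $G^j/G^r$ has codimension at least two over $R$, so its $\Hom_R$ and $\Ext^1_R$ into $R$ vanish. Thus $G^j$ and $G^r$ have the same $R$-dual, and all $G^j$ lie in the bidual $(G^r)^{**}$. This module is Noetherian, so the chain stabilizes.
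\end{proof}

\subsection{One simple characteristic}\label{S23}

\begin{prop}\label{P6}
Let $V=\langle dy\rangle$ be a simple straightened characteristic along which the Laplace sequence terminates. Then there are a $B$-linear map $\vp:M_V\to B=K[\p_y]$ and a form $\alpha$ closed along the leaves, both defined over $K$, with the following property. After adjoining $e^\theta$, $\theta=\int\alpha$, and its derivatives to $K$, the map $w\mapsto\vp(w)\circ e^\theta$ is an embedding of $D$-modules $M_V\hookrightarrow N_V$.
\end{prop}

\begin{proof}
Let $\pp$ be the ideal of $V$, so that $S/\pp=K[\eta]=\gr B$. Take the filtration $F$ of $M_V$ from Proposition \ref{P5}, and write $G=\gr M_V$. This module embeds into $G_\pp$, which has length one. So $\pp G=0$, and $G$ is a torsion-free $K[\eta]$-module of rank one. Consequently
$$
\p_{x_i}F_k\subset F_k ,
$$
the filtration $F$ is good over $B$, and $M_V$ is a torsion-free $B$-module.

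\smallskip
\emph{Step 1: a connection along the leaves.}
By (A3), $H=\Hom_B(M_V,B)$ is non-zero. It is a right $K$-space, with $(\vp c)(w)=\vp(w)\circ c$. Put
$$
H_l=\{\vp\in H:\ \vp(F_k)\subset B_{k+l}\ \text{ for all }k\}.
$$
Since $F$ is good over $B$, the spaces $H_l$ exhaust $H$ and vanish for $l\ll0$. Define
$$
(\nabla_i\vp)(w)=[\p_{x_i},\vp(w)]-\vp(\p_{x_i}w).
$$
By the Leibniz rule $\nabla_i\vp$ is $B$-linear. The operators $\nabla_i$ commute, preserve every $H_l$, and satisfy $\nabla_i(\vp c)=(\nabla_i\vp)c+\vp\,c_{x_i}$.

\smallskip
\emph{Step 2: its action on symbols.}
Fix the least $l$ with $H_l\ne0$. Then the symbol map
$$
\gr:H_l\to\Hom_{K[\eta]}(G,K[\eta])
$$
is injective. The ring $K[\eta]$ is factorial and $G$ has rank one, so the target is free with one homogeneous generator $\gamma$. This $\gamma$ is injective.

The operator $\p_{x_i}$ induces a map $\delta_i:G\to G$ of degree zero with $\delta_i(qg)=q_{x_i}g+q\,\delta_ig$ for $q\in K[\eta]$. Hence $\p_{x_i}\circ\gamma-\gamma\circ\delta_i$ is $K[\eta]$-linear and has the same degree as $\gamma$. So it equals $c_i\gamma$ with $c_i\in K$. For $\vp\in H_l$ we obtain
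\begin{equation}\label{sym}
\gr\vp=p\,\gamma\quad\Longrightarrow\quad\gr(\nabla_i\vp-\vp c_i)=p_{x_i}\gamma .
\end{equation}

\smallskip
\emph{Step 3: an invariant line.}
Choose a non-zero $\vp\in H_l$ for which $p\in K[\eta]$ has the fewest monomials, and scale it so that one coefficient of $p$ is $1$. Then $p_{x_i}$ has fewer monomials than $p$. By (\ref{sym}) and minimality, $\nabla_i\vp=\vp c_i$ for all $i$.

The relation $[\nabla_i,\nabla_j]\vp=0$ now says that $\alpha=-\sum c_i\,dx_i$ is closed along the leaves. Let $\theta_{x_i}=-c_i$ and $\psi=\vp e^\theta$. Then $\nabla_i\psi=0$, which means that the $B$-linear map $\psi:M_V\to N_V$ commutes with the $\p_{x_i}$. So it is $D$-linear. Its symbol $e^\theta p\,\gamma$ is injective, and hence so is $\psi$.
\end{proof}

\subsection{Proof of the main result}\label{S24}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P5}(ii), the sequence along every $V_j$ terminates. Proposition \ref{P6} gives $\vp_j$ and $\alpha_j$. Put $A_j=\vp_j(u)$ and enlarge $K$ by the functions $e^{\int\alpha_j}$ and their derivatives. Formula (\ref{CFQ}) then corresponds to a homomorphism $\Psi:M\to\bigoplus N_{V_j}$. Its kernel is $J=\bigcap J_{V_j}$, the module of integrals. The first two claims follow from Lemma \ref{L4}.

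Now let $J\ne0$. The image $\Psi(M)$ has all $V_j$ as characteristics, so it does not embed into $\bigoplus_{i\ne j}N_{V_i}$. Hence $\Psi(M)\cap N_{V_j}\ne0$. In this intersection take a non-zero operator $P_j$ with the fewest monomials and with one coefficient equal to $1$. By minimality $\p_{x^j_i}P_j=0$ in $N_{V_j}$, and so $DP_j\simeq N_{V_j}$.

Choose $v_j\in M$ with $\Psi(v_j)=P_j$, and put $M'=J+\sum Dv_j$. Then $M'/J\simeq\bigoplus N_{V_j}$. So $M'$ is obtained from $J$ by adding the generators $v_j$, subject only to the relations
\begin{equation}\label{quad}
\p_{x^j_i}v_j=w_{ij},\qquad w_{ij}\in J .
\end{equation}
By additivity of multiplicities, $\Char(M/M')$ contains no $V_j$.

The integration of $\E$ now has three stages. First solve the system for the integrals, whose module is $J$. Next find each $v_j$ from (\ref{quad}) by one quadrature, up to an arbitrary function of $y^j$. Finally solve $\E$ with these prescribed values of the elements of $M'$. This is a compatible inhomogeneous system, and its homogeneous part has the module $M/M'$.
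\end{proof}

\begin{rk}
Let $d=\oo=1$. Then $G^\infty$ is free over $K[\eta]$, so $\vp$ is bijective. For a non-singular system, (\ref{CFQ}) then has a differential inverse, as in \cite{K1}, and Riquier's theorem is not needed. The proofs of Propositions \ref{P5} and \ref{P6} work over any differential field of characteristic zero. One such field consists of the germs of smooth functions along a maximal filter of open sets. So in this case the result also holds for smooth coefficients, near the points of an open dense set.
\end{rk}

\subsection{Characteristics in arbitrary position}

Separation was used only to ensure termination. Without it we still get a criterion for an individual system.

\begin{prop}\label{P7}
A non-singular system with simple, linear, straightened characteristics is integrable in closed form if and only if the Laplace sequence along each characteristic terminates. In that case its general solution has the form (\ref{CFQ}), with $A_j$ and $\alpha_j$ defined over $K$.
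\end{prop}

\begin{proof}
If the sequences terminate, the argument of \S\ref{S24} applies.

Conversely, let $M\subset\bigoplus N_W$ over a larger field. The Laplace sequence commutes with extension of scalars, so we may work over that field. Discard the summands to which $M$ projects trivially. The remaining $W$ lie in $\Char(M)$ and cover it. So for every characteristic $V$ there is a non-zero homomorphism $\psi:M\to N_V$.

Take the least $l$ with $\psi(F_k)\subset B_{k+l}$ for all $k$. The symbol $\gr M\to K[\eta]$ of $\psi$ is non-zero and kills $T$. Hence $\psi(F'_k)\subset B_{k+l}$. By induction we get compatible non-zero maps $G^j\to K[\eta]$. They are injective, since $G^j$ is torsion-free of rank one. Thus the $G^j$ form an increasing chain of ideals, which stabilizes.
\end{proof}

\section{Classification of characteristic cycles}\label{S3}

\subsection{Properties of the cycle}\label{S31}

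The following facts are immediate from the definition. The cycle is additive on direct sums, and it is non-zero for $M\ne0$. For $M'\subset M$ we have $Z(M')\le Z(M)$. The cycles $Z(M_d)$ and $Z(M/M_d)$ consist of the terms of $Z(M)$ of dimension $\le d$ and $>d$ respectively.

Suppose $Q=M_d/M_{d-1}$ is non-zero, and let $V$ be the union of all $d$-dimensional components of $\Char(Q)$. Any other component has dimension $\le d-1$ and is not contained in $V$, so Proposition \ref{P5}(ii) applies. Here $J_V=0$. Hence $Q$ has a good filtration such that all associated primes of $\gr Q$ have dimension $d$. This is the Gabber--Kashiwara theorem, and it has two consequences.

First, $\Char(M)$ is the union of the terms of $Z(M)$. The maximal terms, with their coefficients, are the characteristics with their multiplicities. If there are no embedded terms, then $M$ is non-singular, because the cycle of any non-zero submodule contains a characteristic.

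Second, the stated property of $\gr Q$ survives extension of scalars. So the submodules $M_d$ and the cycle commute with enlargement of $K$. We may therefore assume that all terms of $Z$ are defined over $K$ and, by (A2), that the linear ones are straightened.

\subsection{Sufficiency in Theorem \ref{T2}}

Let $Z(M)=Z$ satisfy (a), (b), (c). We first embed each of the modules $M_0$, $M_1/M_0$ and $\bar M=M/M_1$ into a sum of models, enlarging $K$ as needed.

The module $M_0$ has finite type. By the Frobenius theorem it embeds into a power of $N_{\{0\}}=K$.

Let $Q$ be one of the other two modules, and suppose $Q\ne0$. By (c) the terms of $Z(Q)$ are pairwise separated. In particular $Z(M_1/M_0)$ has at most one term. If the whole cotangent space $T^*$ is a term of $Z(Q)$, it is the only one. Then $Q$ is torsion-free and embeds into a power of $D=N_{T^*}$ by (A3). Otherwise $Q$ is non-singular with simple characteristics, and Theorem \ref{T1} applies. In both cases $Q$ embeds into a sum of modules $N_W$, where the $W$ are terms of $Z(Q)$.

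It remains to extend the first two embeddings to $M$ and $M/M_0$ respectively. All data involve finitely many functions. So we may take $K$ countable and pass to the field $\KK$ of Appendix \ref{SB}. As $\KK$ is an injective $D$-module, the embedding of $M_0$ extends to $M$.

Suppose $M_1/M_0\ne0$, and let $V=\langle dy\rangle$ be its characteristic line. The embedding of $M_1/M_0$ extends to $M/M_0$ once we know that
\begin{equation}\label{ext}
\Ext^1_D(\bar M,N_V)=0 .
\end{equation}
In coordinates $(x,y)$ put $D_x=\KK[\p_x]$. Over $D_x$ the module $N_V=\bigoplus_k\KK\,\p_y^k$ is a direct sum of copies of $\KK$. It is injective, because $\KK$ is injective and $D_x$ is Noetherian. The ring $D$ is free over $D_x$, so for every $D_x$-module $L$ and every $k\ge1$
\begin{equation}\label{ind}
\Ext^k_D(D\ot_{D_x}L,N_V)=\Ext^k_{D_x}(L,N_V)=0 .
\end{equation}
Together with (A4) this gives $\Ext^2_D(Q,N_V)=0$ for every $D$-module $Q$.

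Let $\bar M\subset N=\bigoplus N_W$ be the embedding found above. By (c) each $W$ contains $dy$, so the vector fields annihilated by $W$ lie in $D_x$. Hence $N$ has the form $D\ot_{D_x}L$, and (\ref{ind}) applies to it. Both outer terms of the exact sequence
$$
\Ext^1_D(N,N_V)\to\Ext^1_D(\bar M,N_V)\to\Ext^2_D(N/\bar M,N_V)
$$
therefore vanish. This proves (\ref{ext}).

The sum of the three maps embeds $M$ into a sum of models. It has finitely many coefficients, so it is defined over a field of meromorphic functions on a subdomain. By Lemma \ref{L4} the system is integrable in closed form. \qed

\subsection{Necessity in Theorem \ref{T2}}

\begin{lem}\label{L8}
If $M$ embeds into a finite sum $\bigoplus N_W$, then all terms of $Z(M)$ are among the $W$. The projection to the sum of those $N_W$ for which $W$ is a term of $Z(M)$ is still an embedding.
\end{lem}

\begin{proof}
We have $Z(M)\le\sum W$. The kernel of the projection lies both in $M$ and in the sum of the discarded models. These two modules have no common term in their cycles, so the kernel is zero.
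\end{proof}

Thus (a) is necessary. Assume that (a) holds and that (b) or (c) fails. It suffices to find a module $M$ with $Z(M)\le Z$ which is not integrable in closed form. Adding model modules as direct summands then brings the cycle up to $Z$. There are three cases.

\medskip

{\bf 1.} \emph{A multiple term $V=\langle dy\rangle$ with $0<\dim V<n$.} Take the system
$$
u_{x_1x_1}=u_{y_1},\qquad u_{x_i}=0\quad(i\ge2).
$$
Its symbol ideal $(\xi_1^2,\xi_2,\dots,\xi_{n-d})$ is primary, so $Z(M)=2V$. The elements $\p_{x_1}^{2k}u=\p_{y_1}^ku$, $k\ge0$, are linearly independent over any coefficient field. On $N_V$ the operator $\p_{x_1}$ does not raise the order, so the iterates of any element span a finite-dimensional space. Thus $M$ embeds into no power of $N_V$, and Lemma \ref{L8} excludes a closed form.

\medskip

If (c) fails, there are distinct terms $V_1,V_2$ of dimensions $0<d_1\le d_2$ such that either $\dim(V_1\cap V_2)=d_1-1$, or $V_1\subset V_2$ and $d_1\ge2$. Write $V_1=\langle dz\rangle$ and $V_2=\langle dy\rangle$. Choose functions $t=(t_1,\dots)$ among the $y$ so that $dz,dt$ is a basis of $V_1+V_2$. There is at least one of them. Complete $(z,t)$ to coordinates $(z,t,s)$, and put
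$$
\kappa=\exp\sum_{i=1}^{d_1}z_i\lambda_i,\qquad\lambda_i=\exp(t_1^{\,i}).
$$
The functions $\lambda_i$ are algebraically independent over $\C$. For an operator $Q=\sum q_\beta(z)\p_z^\beta$ we have $Q\kappa=\kappa\sum q_\beta(z)\lambda^\beta$. Therefore
\begin{equation}\label{kap}
Q\kappa\ne0\quad\text{for every non-zero operator }Q(z,\p_z).
\end{equation}
Below, a star denotes the formal adjoint with respect to $z$.

\medskip

{\bf 2.} \emph{The case $\dim(V_1\cap V_2)=d_1-1$.} Here $V_2$ has codimension one in $V_1+V_2$ and contains $dt$. So its annihilator is spanned by the $\p_s$ and one field $X=\sum c_i(z,t)\p_{z_i}$. Choose a non-zero local solution $\rho(z,t)$ of $X^*\rho=0$, and take the system
$$
g_t=g_s=0,\qquad u_s=0,\qquad Xu=\kappa\rho^{-1}g .
$$
Every germ $g(z)$ extends to a solution, so $Dg\simeq N_{V_1}$. Also $M/Dg\simeq N_{V_2}$. Hence $Z(M)=V_1+V_2$.

Suppose there is a closed form. By Lemma \ref{L8}, $M$ embeds into a sum of copies of $N_{V_1}$ and $N_{V_2}$. The submodule $Dg$ does not embed into a power of $N_{V_2}$. So there is $\psi:M\to N_{V_1}=K[\p_z]$ with $P=\psi(g)\ne0$. The equations for $g$ say that the coefficients of $P$ depend only on $z$. The last equation gives $X\circ\psi(u)=\kappa\rho^{-1}P$ in the ring $K[\p_z]$. Take adjoints and apply both sides to $\rho$:
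$$
P^*\kappa=\psi(u)^*X^*\rho=0 .
$$
This contradicts (\ref{kap}).

\medskip

{\bf 3.} \emph{The case $V_1\subset V_2$, $d_1\ge2$.} Now $V_2=\langle dz,dt\rangle$. Take the system
$$
g_t=g_s=0,\qquad u_s=v_s=0,\qquad u_{z_1}+v_{z_2}=\kappa g .
$$
Again $Dg\simeq N_{V_1}$. For $g=0$ the general solution is $u=h_{z_2}$, $v=-h_{z_1}$ with $h=h(z,t)$. So $M/Dg$ is a non-zero submodule of $N_{V_2}$, and $Z(M)=V_1+V_2$.

As in case 2, a closed form would give $\psi:M\to N_{V_1}$ with $\psi(g)=P(z,\p_z)\ne0$ and
$$
\p_{z_1}\circ\psi(u)+\p_{z_2}\circ\psi(v)=\kappa P .
$$
Taking adjoints and applying them to the function $1$, we get $P^*\kappa=0$. This contradicts (\ref{kap}) and finishes the proof of Theorem \ref{T2}. \qed

\begin{proof}[Proof of Corollary \ref{C3}]
The quotient of $M$ by its integrals is non-singular and has the same characteristics and multiplicities. If some characteristic is non-linear, this quotient has no closed form by Lemma \ref{L8}. Otherwise let $Z$ be the sum of the characteristics with their multiplicities. It violates (b) or (c). The construction above gives a system with the cycle $Z$ and no closed form. This system is non-singular because $Z$ has no embedded terms.
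\end{proof}

\section{Conclusion: multiple and embedded characteristics}\label{S4}

By Theorem \ref{T2}, a multiple characteristic of dimension $0<d<n$ can be admitted only with information beyond the cycle. One sufficient condition is that the symbol be semisimple along it, that is, $\pp\cdot(\gr M)_\pp=0$. If the characteristic is linear and separated from the others, Step 1 of Proposition \ref{P6} remains valid. For large $l$ the finite-dimensional space $H_l$ contains the components of an embedding of $M_V$ into a free $B$-module. A $\nabla$-horizontal basis of $H_l$ then embeds $M_V$ into a power of $N_V$. So a non-singular system of this kind still has a closed form, but linear ODEs along the leaves take the place of the quadratures.

For the admissible cycles with an embedded point or line, Theorem \ref{T2} asserts only the closed form. Quadratures may not suffice there: already on the plane the finite type part can involve a Riccati equation \cite[\S3.2]{K1}. We have not determined which of these cycles force integrability in quadratures. We also give no bound for the orders of the operators $A_j$ when $d_j\ge2$.

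\appendix

\section{Filtered modules}\label{SA}

Let $D_k$ be the space of operators of order $\le k$, and define $B_k$ similarly. A filtration of $M$ is \emph{good} if $F_k=\sum D_{k-k_i}w_i$ for finitely many generators $w_i$ and integers $k_i$. Equivalently, it is exhaustive, satisfies $D_iF_k\subset F_{k+i}$, vanishes for $k\ll0$, and $\gr M$ is finitely generated over $S$. The variety $\Char(M)$ is the support of $\gr M$. For a formally integrable system it is the usual characteristic variety of the symbol. The multiplicity of a component with the ideal $\pp$ is the length of $(\gr M)_\pp$.

\begin{itemize}
\item[(A1)] Good filtrations induce good filtrations on submodules and quotients. For any prime $\pp$, the length of $(\gr M)_\pp$, possibly infinite, is independent of the good filtration and additive in short exact sequences \cite[Appendix III]{B}.
\item[(A2)] The minimal primes of $\gr M$ are closed under the Poisson bracket \cite{G}. For a linear component this is the Frobenius condition.
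\item[(A3)] The rings $D$ and $B$ are left and right Noetherian domains. Over such a ring, a finitely generated torsion-free module embeds into a free module of finite rank \cite[\S3.4]{MR}.
\item[(A4)] If $D=D_x[\p_y]$ is an Ore extension by one derivation, then every $D$-module $Q$ fits into an exact sequence
$$
0\to D\ot_{D_x}Q\to D\ot_{D_x}Q\to Q\to0,
$$
where the first map is $P\ot q\mapsto P\p_y\ot q-P\ot\p_yq$ \cite[\S7.5]{MR}.
\end{itemize}

\section{The existence theorem of Riquier}\label{SB}

Let $P$ be a matrix over $D$, and let the rows of $Q$ generate the $D$-linear relations among the rows of $P$. The system $Pv=h$ is \emph{compatible} if $Qh=0$. Janet's completion and Riquier's existence theorem \cite{J,R} give the following.

\begin{itemize}
\item[(R1)] At every point outside a proper analytic subset that depends only on $P$ and $Q$, the system $Pv=h$ has a holomorphic germ of a solution for every holomorphic germ $h$ with $Qh=0$.
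\item[(R2)] A row over $D$ that annihilates all germs of solutions of $Pv=0$ at the points of a non-empty open set is a $D$-linear combination of the rows of $P$.
\end{itemize}

Let $K$ be countable. There are countably many compatible systems with $P$ and $h$ over $K$. By (R1) each is solvable on a subdomain, and adjoining a solution gives another countable differential field. A diagonal enumeration produces fields $K\subset K_1\subset\cdots$ on domains $\Omega\supset\Omega_1\supset\cdots$ such that every compatible system over $\KK=\bigcup K_i$ has a solution in $\KK$.

By Baer's criterion, $\KK$ is an injective module over $D=\KK[\p_x,\p_y]$. It is also injective over $D_x=\KK[\p_x]$. Indeed $D=\bigoplus_k\p_y^kD_x$, so a system that is compatible over $D_x$ is compatible over $D$.

\begin{thebibliography}{MR}

\bibitem[B]{B} J.-E. Bj\"ork, \emph{Analytic $\mathcal D$-modules and applications}, Kluwer, Dordrecht (1993).

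\bibitem[CS]{CS} P.\,J. Cassidy, M.\,F. Singer, \emph{A Jordan--H\"older theorem for differential algebraic groups}, J. Algebra {\bf 328} (2011), 190--217.

\bibitem[DS]{DS} A. D'Agnolo, P. Schapira, \emph{The Radon--Penrose correspondence II: line bundles and simple $\mathcal D$-modules}, J. Funct. Anal. {\bf 153} (1998), 343--356.

\bibitem[G]{G} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. {\bf 103} (1981), 445--468.

\bibitem[H]{H} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. {\bf 84} (1962), 497--508.

\bibitem[J]{J} M. Janet, \emph{Le\c cons sur les syst\`emes d'\'equations aux d\'eriv\'ees partielles}, Gauthier-Villars, Paris (1929).

\bibitem[KT]{KT} N. Kamran, K. Tenenblat, \emph{Laplace transformation in higher dimensions}, Duke Math. J. {\bf 84} (1996), 237--266.

\bibitem[K$_1$]{K1} B. Kruglikov, \emph{Laplace transformation of Lie class $\oo=1$ overdetermined systems}, arXiv:1108.5852 (2011).

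\bibitem[K$_2$]{K2} B. Kruglikov, \emph{Lie theorem via rank 2 distributions (integration of PDE of class $\oo=1$)}, arXiv:1108.5854 (2011).

\bibitem[La]{La} S.\,G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. {\bf 101} (1975), 88--110.

\bibitem[Li]{Li} S. Lie, \emph{Zur allgemeinen Theorie der partiellen Differentialgleichungen beliebiger Ordnung}, Leipz. Ber. {\bf 47} (1895), 53--128.

\bibitem[MR]{MR} J.\,C. McConnell, J.\,C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. {\bf 30}, AMS (2001).

\bibitem[R]{R} C. Riquier, \emph{Les syst\`emes d'\'equations aux d\'eriv\'ees partielles}, Gauthier-Villars, Paris (1910).

\bibitem[T$_1$]{T1} S.\,P. Tsarev, \emph{Generalized Laplace transformations and integration of hyperbolic systems of linear partial differential equations}, Proc. ISSAC 2005, ACM Press, 325--331; arXiv:cs/0501030.

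\bibitem[T$_2$]{T2} S.\,P. Tsarev, \emph{On factorization and solution of multidimensional linear partial differential equations}, arXiv:cs/0609075 (2006).

\bibitem[V]{V} D.\,A. Vogan, \emph{Associated varieties and unipotent representations}, in: Harmonic analysis on reductive groups, Progr. Math. {\bf 101}, Birkh\"auser (1991), 315--388.

\end{thebibliography}

\end{document}
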